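\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{Triple Higgs boson production via vector-boson fusion\\ at a 100 TeV proton collider\\[4pt]
\large The quartic self-coupling from six $b$-quarks and two forward jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sensitivity of a 100~TeV proton collider to a relative shift $d_4$ of the quartic Higgs self-coupling, using three boosted Higgs bosons that are produced by vector-boson fusion and decay to $b$-quarks. Existing projections rely on gluon fusion. Its rate returns to the Standard Model value at $d_4\simeq7$, and the upper limits lie near $d_4=13$. The vector-boson fusion rate at large invariant mass has no such second solution. We compute it analytically, reproducing published tree-level results to $2\%$, and estimate the backgrounds from the five-gluon matrix element and a leading-logarithmic jet veto. With 20~ab$^{-1}$ and $85\%$ $b$-tagging efficiency the expected $95\%$ C.L. limit is $|d_4|<6.4$. Combined with the latest six $b$-jet analysis, this narrows $d_4\in[-5.6,13]$ to $d_4\in[-4.7,6.4]$. The projection is at parton level and involves no simulation. The upper limit remains below 13 unless the background has been underestimated by more than a factor of 25, or the signal overestimated by more than a factor of 4.
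\end{abstract}

\section{Introduction}

The Large Hadron Collider has fixed the curvature of the Higgs potential at its minimum, but it will leave the higher derivatives largely untested. Measuring them is one of the main goals of a future 100~TeV proton collider, the FCC-hh~\cite{FCC,Contino}. Departures from the Standard Model (SM) are commonly written as
\begin{equation}
V(h)=\frac12m_h^2h^2+\frac{m_h^2}{2v}(1+c_3)h^3+\frac{m_h^2}{8v^2}(1+d_4)h^4\,,
\end{equation}
with $m_h=125$~GeV and $v=246$~GeV. Higgs boson pair production should determine $c_3$ to about $5\%$. The prospects for $d_4$ are much weaker (see~\cite{White} for a review):
\begin{itemize}
\item Papaefstathiou, Tetlalmatzi-Xolocotzi and Zaro~\cite{PTZ} introduced the channel $gg\to hhh\to6b$. With 20~ab$^{-1}$ and perfect $b$-tagging, the signal stays below $2\sigma$ for $d_4\in[-1.7,13.3]$.
\item Fuks, Papaefstathiou and Tetlalmatzi-Xolocotzi~\cite{FPT} updated that study with gradient boosting, $85\%$ $b$-tagging and the SM as null hypothesis. Their best $95\%$ C.L. interval at 20~ab$^{-1}$, with a $5\%$ prior on $c_3$ and no smearing or systematics, is $d_4\in[-5.6,13]$.
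\item The $4b2\gamma$ and $4b2\tau$ final states have comparable sensitivity~\cite{PS,FKL}.
\item Including loop effects in pair production gives $d_4\in[-4,12]$ with 30~ab$^{-1}$ and $c_3$ profiled~\cite{BHR}. For $c_3=0$, a $1\sigma$ range $|d_4|<3.3$ is quoted in~\cite{Chiesa}.
\end{itemize}
The weak upper limits have a common cause. For $c_3=0$ the gluon-fusion cross section is proportional to $1-0.1078\,d_4+0.0156\,d_4^2$~\cite{PTZ}, which takes its SM value again at $d_4=6.9$. No measurement of this rate can exclude that point.

In this article we turn to vector-boson fusion (VBF). An anomalous quartic coupling is known to give an amplitude for $V_LV_L\to hhh$, $V=W,Z$, that does not decrease with energy~\cite{CL}. Chiesa et al.\ studied this process at a muon collider~\cite{Chiesa}, and high-energy probes of the trilinear coupling were proposed in~\cite{HLRR}. Rates for $pp\to hhhjj$ with anomalous couplings appear in~\cite{Kilian,Anisha}. The closest earlier work is that of Belyaev, Schaefers and Thomas~\cite{BST}. They proposed the signature of three boosted Higgs bosons and two forward jets, and estimated its background, in order to measure the $hVV$ coupling with the self-couplings fixed. Our contribution is a selection aimed at $d_4$, an analytic evaluation of its signal and backgrounds, and the resulting limit. To our knowledge this is the first projected $95\%$ C.L. upper limit at a proton collider that lies below the second solution.

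Section~\ref{sec:search} gives the setup, the mass distribution and the selection. Section~\ref{sec:sm} derives the yields and the limit, and section~\ref{sec:concl} contains our conclusions. The assumptions are varied in appendix~\ref{app:var}.

\section{Searching for triple Higgs boson production in vector-boson fusion}\label{sec:search}

\subsection{The setup}

We take $\sqrt s=100$~TeV, an integrated luminosity $L=20$~ab$^{-1}$, and SM values for all couplings other than $d_4$. The mass and rapidity of the three-boson system are $M$ and $Y$, and $\xi_\pm=Me^{\pm Y}/\sqrt s$. All of our numbers follow from the formulae below by elementary quadrature.

For the gluon, and for the sum $\Sigma$ of $u,d,s,c$ quarks and antiquarks, we use
\begin{equation}\label{eq:pdf}
xg(x)=0.86\,x^{-1/2}(1-x)^{10}\,,\qquad x\Sigma(x)=0.9\,x^{-1/3}(1-x)^3\,.
\end{equation}
These forms are modelled on the benchmark densities of~\cite{LH} at a scale of 100~GeV. They carry $46\%$ and $50\%$ of the proton momentum.

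As in~\cite{FPT}, the probabilities to tag bottom, charm and light jets are $\epsilon_b=0.85$, $0.1$ and $0.01$. We apply them to subjets when the two $b$-quarks are close. The implied pair efficiency, $0.72$, is below the $0.8$ that CMS already obtains for merged Higgs jets at a QCD misidentification rate of $1\%$~\cite{CMS}. We adopt the mass window 110--150~GeV used in~\cite{CMS}, with efficiency $\epsilon_m=0.85$ per Higgs boson; a Gaussian resolution of $10\%$ would give $0.86$. Jets are measured up to $|\eta|=6$, as in the FCC-hh reference detector~\cite{FCC}. Pile-up is neglected, as it is in~\cite{PTZ,FPT}.

\subsection{The invariant mass distribution}\label{sec:mass}

The tree amplitude is linear in $d_4$, so $\sigma=\sigma_0+d_4\sigma_1+d_4^2\sigma_2$. In unitary gauge $d_4$ enters only through the production of one virtual Higgs boson, followed by $h^*\to hhh$ with the constant vertex $3m_h^2d_4/v^2$. The events described by $\sigma_2$ are therefore uniform in three-body phase space. Its volume is $M^2\Phi/(256\pi^3)$, where, with $\rho=m_h^2/M^2$ and $\lambda$ the K\"all\'en function,
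\begin{equation}
\Phi=2\int_{4\rho}^{(1-\sqrt\rho)^2}\!dy\,\sqrt{1-4\rho/y}\;\lambda^{1/2}(1,y,\rho)
=1+6\rho\ln\rho+\rho^2(9-12\ln\rho)+\dots
\end{equation}

For $M\gg m_W,m_h$ the vertex $V_LV_L\to h^*$ equals $M^2/v$. It cancels the Higgs propagator and leaves the amplitude $3m_h^2d_4/v^3$. Including the flux $1/(2M^2)$ and the symmetry factor $1/3!$, we find
\begin{equation}\label{eq:sighat}
\hat\sigma_2=\frac{3m_h^4}{1024\pi^3v^6}\,\Phi=40.5~\mathrm{fb}\times\Phi
\end{equation}
for both $W_L^+W_L^-$ and $Z_LZ_L$. The corresponding gluon-fusion term falls as $M^{-4}$ up to logarithms, and wide-angle QCD cross sections fall as $M^{-2}$. This is the reason for working at large $M$.

A fermion emits a longitudinal $W$ boson of momentum fraction $z$, and recoils with transverse momentum $p$, with probability~\cite{EWA,CEKS}
\begin{equation}\label{eq:ewa}
\frac{g^2}{16\pi^2}\,\frac{1-z}{z}\,dz\;\frac{\mu^2\,dp^2}{(p^2+\mu^2)^2}\,,\qquad\mu^2=(1-z)m_W^2\,.
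\end{equation}
With $g=2m_W/v$, the natural unit of cross section is
\begin{equation}
\sigma_*=40.5~\mathrm{fb}\times\left(\frac{g^2}{16\pi^2}\right)^2=0.297~\mathrm{ab}\,.
\end{equation}

These approximations can be tested without any free parameter. For muon beams they give, with $\tau=M^2/s$,
\begin{equation}\label{eq:muon}
\frac{d\sigma_2}{d\ln M^2}=\sigma_*\,\Phi\left[(1+\tau)\ln\frac1\tau-2(1-\tau)\right].
\end{equation}
Table~\ref{tab:muon} compares the integral over $M>1$~TeV with the complete tree-level calculation of~\cite{Chiesa}. The two agree to $2\%$.

\begin{table}[t]
\centering
\caption{The process $\mu^+\mu^-\to hhh\nu\bar\nu$ for $M>1$~TeV. The last three columns are obtained from table~4 of~\cite{Chiesa}, by subtracting the coefficients for $M<1$~TeV from the inclusive ones.}\label{tab:muon}
\smallskip
\begin{tabular}{ccccc}
\hline
$\sqrt s$ (TeV)&$\sigma_2$, eq.~\eqref{eq:muon} (ab)&$\sigma_2$, complete (ab)&$\sigma_1/\sigma_2$&$\sigma_0/\sigma_2$\\
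\hline
10&1.04&1.03&0.09&3.7\\
14&1.56&1.55&0.07&4.2\\
30&3.20&3.25&0.07&5.5\\
\hline
\end{tabular}
\end{table}

The table also shows that $|\sigma_1/\sigma_2|<0.1$, against $6.9$ in gluon fusion. We expect the interference to remain small when all three Higgs bosons are produced at wide angles. The SM amplitude with five scalar legs vanishes in the unbroken theory, so it is suppressed by $\mathcal O(m_h^2/p_T^2)$ relative to the constant anomalous amplitude. Transverse bosons do not interfere with longitudinal ones at leading power once the jet azimuths are integrated. We therefore drop $\sigma_1$, and test a value more than ten times larger than that of table~\ref{tab:muon} in appendix~\ref{app:var}.

\subsection{Analysis details}

The cuts are listed in table~\ref{tab:cuts}. Each Higgs candidate is a pair of $b$-tagged jets or subjets. We define $a_i=p_T(h_i)/M$, after boosting away the transverse momentum of the three-boson system. Two further jets are required, one in each direction, and all other jets are vetoed. These are the usual VBF requirements~\cite{CEKS,BPZ}. For each forward jet we measure $z=P/(P+P_j)$, where $P$ and $P_j$ are the values of $E\pm p_z$ for the three-boson system and for the jet.

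The upper cut on $M$ keeps the events within the range of the anomalous-coupling description. For $c_3=0$, tree-level unitarity holds up to about $9~\mathrm{TeV}/|d_4|^{1/4}$~\cite{CL}, which is $5.7$~TeV at the limit found below.

\begin{table}[t]
\centering
\caption{The cuts that define the VBF category.}\label{tab:cuts}
\smallskip
\begin{tabular}{ll}
\hline
object&cut\\
\hline
six $b$-tagged (sub)jets&$p_T>35$~GeV, $|\eta|<3.2$\\
three Higgs candidates&$110<m_{bb}<150$~GeV, $a_i>0.15$, $\Delta R(h_i,h_j)>0.8$\\
three-boson system&$2<M^2/\mathrm{TeV}^2<32$, $|Y|<2\ln2$\\
two forward jets&$30<p_T<250$~GeV, $|\eta|<6$, $z<1/2$\\
veto&no other $R=0.4$ jet above 30~GeV, no isolated lepton\\
\hline
\end{tabular}
\end{table}

\section{Standard Model-like production at large invariant mass}\label{sec:sm}

\subsection{Anomalous quartic coupling}\label{sec:signal}

\paragraph{Forward jets.} A quark of momentum fraction $x=\xi/z$ gives a jet with $|\eta|<6$ if $p>(x-\xi)\sqrt s\,e^{-6}$. Integrating eq.~\eqref{eq:ewa} over the accepted range gives the effective number of quarks
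\begin{equation}\label{eq:t}
t(\xi)=\int_{2\xi}^1dx\,\Sigma(x)\,(1-z)\left[\frac{\mu^2}{\mu^2+p_1^2}-\frac{\mu^2}{\mu^2+p_2^2}\right],
\end{equation}
where $p_1=\max\{30,\,248(x-\xi)\}$~GeV and $p_2=250$~GeV. Simpson's rule in $\ln x$, with step $\frac12\ln2$, yields
\[
\begin{array}{c|cccccc}
\xi&0.005&0.01&0.02&0.04&0.08&0.16\\\hline
t(\xi)&4.34&2.72&1.53&0.721&0.243&0.037
\end{array}
\]
The luminosity $\mathcal L_{VV}=\int dY\,t(\xi_+)t(\xi_-)$ follows from these values. We use a step $\ln2$ in $Y$, with Simpson's rule for $M^2=4,16$~TeV$^2$ and the midpoint rule for $M^2=2,8,32$~TeV$^2$.

If a fraction $r$ of the quarks can emit a $W^+$, the $W^+W^-$ luminosity carries a factor $2r(1-r)$. The $Z$ flux is $0.37$ times the $W$ flux for up-type quarks and $0.48$ times for down-type quarks, or $0.41$ on average. The total flavour factor $2r(1-r)+0.41^2$ is $0.65$ for $r=0.6$ and $0.61$ for pure valence quarks. We take $\mathcal F=0.63$.

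\paragraph{Phase-space acceptance.} We evaluate the acceptance for massless bosons and keep the mass in the overall factor $\Phi$. Each boson is isotropic, and $x_E=2E/M$ has density $2x_E$. With $u=0.3$, the probability that a given boson has $a_i<0.15$ is
\begin{equation}
q_1=1-\int_u^12\sqrt{x_E^2-u^2}\,dx_E=1-\sqrt{1-u^2}+u^2\,\mathrm{arcosh}\frac1u=0.215\,.
\end{equation}
The joint density of the transverse momenta is $I\,d^2a_1d^2a_2/\pi^2$, where
\begin{equation}\label{eq:I}
I=\int d^3y\;\delta\Big(\sum a_i\cosh y_i-1\Big)\,\delta\Big(\sum a_i\sinh y_i\Big)
=\frac{8\pi}{\mathrm{AGM}\big(\sqrt Q,\,4\sqrt{a_1a_2a_3}\big)}\,.
\end{equation}
This is the two-dimensional three-body phase space~\cite{DD}. Here AGM is the arithmetic--geometric mean and $Q=(1+\bar a)\prod_i(1+2a_i-\bar a)$, with $\bar a=\sum a_i\le1$.

For small $a_i$, $I\simeq-8\ln(a_1a_2a_3)$. Its average over the discs $a_1,a_2<0.15$ is $8(-3\ln0.15+5/4)=55.5$. Two given bosons thus fail with probability $q_2=55.5\times0.15^4=0.028$. The third also fails in a fraction $1-3\sqrt3/(4\pi)$ of that volume, so $q_3\simeq0.017$. Inclusion--exclusion gives $1-3q_1+3q_2-q_3=0.42$.

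For the separation cut, note that $m_{ij}^2/M^2$ has density 2 near zero. A close pair at polar angle $\theta$, with uniformly distributed momentum fraction $\zeta$, has $m_{ij}^2/M^2=\zeta(1-\zeta)\sin^2\!\theta\,\Delta R^2/4$. With $\zeta_0=0.3/\sin\theta$, the loss from the three pairs is
\begin{equation}
\frac32\,(0.8)^2\int_0^{0.8}d\cos\theta\,\sin^2\theta\int_{\zeta_0}^{1-\zeta_0}\zeta(1-\zeta)\,d\zeta=0.05\,.
\end{equation}
The acceptance is therefore $A=0.37$.

\paragraph{Decays.} A boosted scalar shares its momentum uniformly between its decay products. Both $b$-quarks pass the threshold with probability $1-70~\mathrm{GeV}/p_T$. The one-particle distribution above the cut gives $\langle1/a\rangle=3.6$, so we use $w=1-0.25~\mathrm{TeV}/M$ per boson. Since $|y_i-Y|<1.9$ and $|Y|<1.4$, the cut on the pseudorapidity of the $b$-jets affects only a corner of phase space, and we neglect it. Each Higgs boson is then identified with probability
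\begin{equation}
\epsilon_h=0.58\,\epsilon_b^2\,\epsilon_m\,w=0.356\,w\,.
\end{equation}

\paragraph{Veto.} No colour is exchanged between the quark lines, so each radiates only up to the scale $p$ of its forward jet. The double-logarithmic exponent per line is $2C_F(\alpha_s/\pi)\langle\ln^2(p/30~\mathrm{GeV})\rangle$. Equation~\eqref{eq:ewa} gives $1.2$ for the average, and hence a survival probability $e^{-0.24}=0.79$ for the event. We lower this to $\epsilon_v=0.7$ to allow for subleading terms and the underlying event.

The excess over the SM is then $d_4^2S$, with
\begin{equation}\label{eq:S}
\frac{dS}{d\ln M^2}=L\,\sigma_*\,\mathcal F\,\mathcal L_{VV}\,\Phi\,A\,\epsilon_v\,\epsilon_h^3=0.0438\;\mathcal L_{VV}\,\Phi\,w^3\,.
\end{equation}
The values are collected in table~\ref{tab:nodes}.

\subsection{Background processes}\label{sec:bkg}

\paragraph{QCD production of six $b$-quarks.} This is by far the largest background in~\cite{PTZ,FPT}. For $p_T\gg m_{bb}$ it factorises into $gg\to ggg$ and three collinear splittings. A gluon imitates a Higgs boson with probability
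\begin{equation}\label{eq:f}
f=\epsilon_b^2\,\frac{\alpha_s(m_h)}{4\pi}\ln\frac{150^2}{110^2}\int_{(1-w)/2}^{(1+w)/2}\!\big[\zeta^2+(1-\zeta)^2\big]d\zeta
=4.03\times10^{-3}\Big(\frac w2+\frac{w^3}6\Big),
\end{equation}
for $\alpha_s(m_h)=0.113$.

The averaged five-gluon matrix element~\cite{Berends} is $\frac{27}{8}g_s^6\sum s_{kl}^4\sum(s_{12}s_{23}s_{34}s_{45}s_{51})^{-1}$. The sums run over the ten pairs and the twelve cyclic orderings up to reflection. For the outgoing gluons define $C_{ij}=\cosh(y_i-y_j)$ and $D_{ij}=C_{ij}-\cos(\varphi_i-\varphi_j)$. Then $s_{ij}=2M^2a_ia_jD_{ij}$, and the invariants with the beams are $-M^2a_ie^{\pm y_i}$. Substitution gives
\begin{equation}
\overline{|\mathcal M|^2}=\frac{27g_s^6}{8M^2}\,\frac{X}{(a_1a_2a_3)^2}\,,\qquad
X=\frac{\sum s_{kl}^4}{M^8}\sum_{i<j}\left(\frac{C_{ij}}{D_{ij}}+\frac{C_{ij}}{2D_{in}D_{jn}}\right),
\end{equation}
where $n$ is the third outgoing gluon.

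Most of the variation lies in the explicit denominator, which we integrate. Let $a$ be the smallest $a_i$ and write the other two as $a(c\pm\cos\psi)/2$. In these elliptic coordinates,
\begin{align}
J&=\int\frac{d^2a_1\,d^2a_2}{\pi^2(a_1a_2a_3)^2}=48\int_{0.15}^{1/3}\frac{da}{a^3}\,U(a)\,,\\
U(a)&=\int_0^{2\pi}\frac{d\psi}{2\pi}\int_{2+|\cos\psi|<c<1/a-1}\frac{dc}{\sqrt{c^2-1}\,(c^2-\cos^2\psi)}\,.
\end{align}
For $a\le1/4$ one has $U=0.081+\frac12\ln[1-a^2/(1-a)^2]$. This range contributes $35.5$ to $J$, and the remainder brings the total to $J=37$.

The two slowly varying factors are replaced by representative values. In the accepted region $I$ lies between 33 and 48, and we use 40. For equally spaced rapidities and $a_i=1/3$, $1/4$ and $0.15$, one finds $X=3.0$, $4.3$ and $7.3$. It rises to about 17 in the corner where two gluons have both the minimum separation and the minimum momentum. We use $X=6$ and apply the $K$-factor of 2 of~\cite{PTZ,FPT}. With $\alpha_s=0.095$ at the hard scale,
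\begin{equation}\label{eq:ggg}
\hat\sigma_{3g}\simeq\frac{K}{3072\pi^3}\,\frac{27g_s^6}{8M^2}\,XIJ\simeq420~\mathrm{pb}\times\frac{\mathrm{TeV}^2}{M^2}\,.
\end{equation}

\paragraph{Forward jets and veto.} The background obtains its forward jets from initial-state radiation. In backward evolution~\cite{Sjostrand}, the density of emissions with transverse momentum $k$ from an incoming gluon is
\begin{equation}
d\nu=\frac{\alpha_s}{\pi}\frac{dk}{k}\,dz\;\frac{P_{gg}(z)\,xg(x)+P_{gq}(z)\,x\Sigma(x)}{\xi g(\xi)}\,,\qquad x=\frac\xi z\,,
\end{equation}
with $P_{gg}=6(1-z+z^2)^2/[z(1-z)]$ and $P_{gq}=\frac43[1+(1-z)^2]/z$.

Let $H(\xi)$ be the $z$ integral over $\xi<z<1/2$, evaluated on the same grid as eq.~\eqref{eq:t}. For $z>1/2$ we drop the quark term and approximate the ratio of gluon densities by $z$. The integral up to $z=1-k/M$ is then $6\ln(M/4k)$. Integrating over $30~\mathrm{GeV}<k<M/4$ gives the mean number $\nu$ of jets per gluon, and the mean number $\nu_j$ that pass the forward-jet cuts:
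\begin{equation}
\nu=\frac{\alpha_s}{\pi}\big(H\ell+3\ell^2\big)\,,\qquad
\nu_j=\frac{\alpha_s}{\pi}H\ln\frac{250}{30}\,,\qquad
\ell=\ln\frac{M}{120~\mathrm{GeV}}\,.
\end{equation}
Here we set $\alpha_s=0.118$ and do not impose $|\eta|<6$. At leading-logarithmic accuracy the emissions are independent. The probability of one accepted jet on each side, and no other jet, is thus
\begin{equation}\label{eq:P}
\mathcal P=\big(\nu_je^{-\nu}\big)^2\,.
\end{equation}
As $H$ is nearly linear in $\ln\xi$, $\mathcal P$ is largest near $Y=0$, where we evaluate it. Equation~\eqref{eq:P} ignores emissions that fall inside the $b$-jets, which would raise $\mathcal P$. It also ignores radiation from the three outgoing colour octets, which would lower it. For comparison, a suppression of $10^{-2}$ from the forward jets alone was anticipated in~\cite{BST}.

With $\mathcal L_{gg}=\int_{|Y|<2\ln2}dY\,\xi_+g(\xi_+)\,\xi_-g(\xi_-)$, the yield is
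\begin{equation}\label{eq:B}
\frac{dB_{\rm QCD}}{d\ln M^2}=L\,\mathcal L_{gg}\,\hat\sigma_{3g}\,f^3\,\mathcal P\,.
\end{equation}

\begin{table}[t]
\centering
\caption{The ingredients of eqs.~\eqref{eq:S} and~\eqref{eq:B}, and the resulting event densities.}\label{tab:nodes}
\smallskip
\begin{tabular}{lccccc}
\hline
$M^2$ (TeV$^2$)&2&4&8&16&32\\
\hline
$\Phi$&0.777&0.871&0.927&0.959&0.978\\
$w$&0.823&0.875&0.912&0.938&0.956\\
$\mathcal L_{VV}$&10.1&5.19&2.45&0.97&0.32\\
$dS/d\ln M^2$&0.192&0.133&0.075&0.034&0.012\\
\hline
$\mathcal L_{gg}$&99.4&59.6&33.9&17.3&7.8\\
$10^3f$&2.03&2.21&2.35&2.44&2.51\\
$H$&4.19&3.59&3.00&2.42&1.90\\
$10^3\mathcal P$&13.0&6.4&3.0&1.2&0.46\\
$dB_{\rm QCD}/d\ln M^2$&45.6&8.7&1.36&0.16&0.015\\
\hline
\end{tabular}
\end{table}

\paragraph{Other strongly produced backgrounds.} For processes with real Higgs bosons or top quarks we make only a rough estimate, intended to err on the high side. We assign the \emph{entire} inclusive cross section $\sigma$ of each process to three hard objects, uniform in phase space, with $M>0.6$~TeV. We take the partonic cross section to be constant up to 1~TeV and to fall as $M^{-2}$ beyond.

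The gluon luminosity over all rapidities is 540 at $0.6$~TeV and 250 at 1~TeV, and its integral over $\ln M^2$ with this weight is about 500. The factor $\mathcal P$ is common to these processes and to eq.~\eqref{eq:B}. Their ratio to $B_{\rm QCD}$ is therefore
\begin{equation}
\frac{A\,\sigma}{500\times420~\mathrm{pb}}\;\prod_{i=1}^3\frac{\epsilon_i}{f}\,,
\end{equation}
where $\epsilon_i$ is the probability that object $i$ is accepted as a Higgs candidate.

For a Higgs boson $\epsilon_h/f\simeq140$. A top quark must decay hadronically ($0.67$), have its $b$-quark tagged ($0.85$) and have one $W$ decay product mistagged ($0.065$). We assume a further factor $0.1$ for the pair to lie in the mass window while the third quark escapes the veto. This gives $\epsilon_t/f\simeq1.6$. The results are in table~\ref{tab:other} and sum to $0.45$. We add $0.10$ for mistagged multi-jet events and $0.04$ for $Z$ boson processes, the proportions found in~\cite{FPT}. The total is about $1.6\,B_{\rm QCD}$.

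\begin{table}[t]
\centering
\caption{Estimates of other backgrounds relative to QCD six $b$-quark production. The inclusive cross sections are rounded values from~\cite{Contino,Rates}.}\label{tab:other}
\smallskip
\begin{tabular}{lccccc}
\hline
process&$h+$jets&$hh+$jet&$gg\to hhh$&$t\bar t+$jet&$t\bar th$\\
\hline
$\sigma$ (pb)&800&1.2&$5.6\times10^{-3}$&$3.5\times10^4$&32\\
ratio to $B_{\rm QCD}$&0.20&0.04&0.03&0.16&0.02\\
\hline
\end{tabular}
\end{table}

\paragraph{Electroweak backgrounds.} Following table~\ref{tab:muon}, we count SM VBF triple Higgs boson production as $4S$. This is generous, because its softest boson is typically forward at large $M$~\cite{Chiesa}. With $10\%$ mass resolution, a $Z$ boson is accepted $0.006$ times as often as a Higgs boson. An additional $2S$ therefore covers a VBF $hhZ$ rate up to 80 times that of $hhh$. Altogether,
\begin{equation}\label{eq:Btot}
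B=1.6\,B_{\rm QCD}+6\,S\,.
\end{equation}

\subsection{Results for the quartic self-coupling}

We integrate the densities of table~\ref{tab:nodes} in four bins, interpolating exponentially in $\ln M^2$. Table~\ref{tab:yields} shows the yields. For data equal to the SM expectation, the Poisson likelihood ratio is~\cite{Cowan}
\begin{equation}\label{eq:q}
q(d_4)=2\sum_i\left[d_4^2S_i-B_i\ln\left(1+\frac{d_4^2S_i}{B_i}\right)\right].
\end{equation}
We exclude $q>3.84$, the threshold used in~\cite{FPT}. Since $2[x-\ln(1+x)]\le x^2$ for $x\ge0$, eq.~\eqref{eq:q} is more conservative than the Gaussian statistic of that study.

\begin{table}[t]
\centering
\caption{Expected numbers of events at 20~ab$^{-1}$. The total in bin $i$ is $B_i+d_4^2S_i$.}\label{tab:yields}
\smallskip
\begin{tabular}{lcccc}
\hline
$M$ (TeV)&1.41--2&2--2.83&2.83--4&4--5.66\\
\hline
$S_i$&0.111&0.070&0.036&0.0145\\
$B_{{\rm QCD},i}$&15.5&2.75&0.39&0.043\\
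$B_i$&25.5&4.8&0.84&0.16\\
\hline
contribution to $q(6.4)$&0.72&1.24&1.25&0.69\\
\hline
\end{tabular}
\end{table}

We find $q(6.3)=3.7$ and $q(6.4)=3.9$. The VBF category alone thus gives
\begin{equation}\label{eq:main}
|d_4|<6.4\qquad(95\%~\text{C.L., }20~\mathrm{ab}^{-1})\,.
\end{equation}
The second solution of the gluon-fusion rate has $q(6.9)=5.0$. At the previous upper limit, $d_4=13$, the three bins below 4~TeV alone give $q\simeq30$.

The category contains about 30 SM events, compared with $3\times10^4$ in the multivariate selection of~\cite{FPT}. Removing any overlap leaves the latter essentially unchanged, so the two statistics can be added. We approximate the gluon-fusion excess by a quadratic in $d_4$ that vanishes at the SM point. The published endpoints $-5.6$ and $13$ then fix
\begin{equation}
\chi^2_{gg}=3.84\left[\frac{d_4(d_4-7.4)}{72.8}\right]^2.
\end{equation}
At $d_4=-4.7$ we have $\chi^2_{gg}=2.3$ and $q=1.4$, while $\chi^2_{gg}$ is negligible at $d_4=6.4$. The condition $\chi^2_{gg}+q<3.84$ gives
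\begin{equation}\label{eq:comb}
d_4\in[-4.7,\,6.4]\qquad(95\%~\text{C.L., }20~\mathrm{ab}^{-1})\,.
\end{equation}

The gain is mainly in the upper limit. With perfect $b$-tagging, as assumed in~\cite{PTZ}, it becomes $4.8$, compared with $13.3$. With 30~ab$^{-1}$, as assumed in~\cite{BHR}, it becomes $5.6$, compared with $12$. The lower limit improves modestly on~\cite{FPT}, and we do not claim that it improves on~\cite{BHR}. The lower endpoint of~\cite{PTZ} refers to a different null hypothesis and cannot be compared with ours.

\section{Conclusions}\label{sec:concl}

We have examined triple Higgs boson production by vector-boson fusion at 100~TeV, in the final state with six $b$-quarks and two forward jets. At large invariant mass the quartic coupling gives a constant partonic cross section, uniform in phase space, with little interference with the SM. The rate has a single minimum, close to $d_4=0$. At the luminosity and $b$-tagging efficiency of the latest gluon-fusion study, this category halves the projected upper limit, from 13 to $6.4$, and shortens the allowed interval by about $40\%$. Since the excess at the limit is comparable to the background, the result does not need the percent-level control of the background that gluon fusion requires~\cite{FPT}.

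The ingredients are not equally firm. The signal formula has been checked against a complete tree-level calculation. The dominant background is a collinear, leading-logarithmic estimate, the smaller backgrounds are modelled roughly, and the detector performance is assumed. The forward jets and the veto are also more exposed to pile-up than an inclusive selection. The value $6.4$ is therefore less precise than the hadron-level results with which we compare it, and a full simulation is needed to confirm it. The improvement on 13 survives every variation in appendix~\ref{app:var}, whereas the exclusion of $d_4=6.9$ holds only near our nominal assumptions.

\appendix

\section{Variations and uncertainties}\label{app:var}

Table~\ref{tab:var} shows the upper limit from the VBF category under changes of the inputs. Unless stated otherwise, each entry follows by rescaling table~\ref{tab:yields} in eq.~\eqref{eq:q}. Changes of $\epsilon_b$ rescale both $S_i$ and $B_i$ by $(\epsilon_b/0.85)^6$.

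\begin{table}[h]
\centering
\caption{The expected $95\%$ C.L. upper limit on $d_4$ under variations of the inputs.}\label{tab:var}
\smallskip
\begin{tabular}{lc}
\hline
variation&limit\\
\hline
nominal&6.4\\
$\epsilon_b=1$; $\epsilon_b=0.8$&4.8; 7.1\\
$L=30$~ab$^{-1}$&5.6\\
$M<4$~TeV&6.8\\
interference $\sigma_1=+\sigma_2$; $\sigma_1=-\sigma_2$&5.9; 6.9\\
$20\%$ background normalisation uncertainty, profiled&6.9\\
one bin, $M>2$~TeV, exact Poisson $\mathrm{CL}_s$&7.5\\
$B\times1/3$; $B\times3$; $B\times10$&5.2; 7.9; 10.3\\
$S\times1/2$&9.0\\
$S\times1/2$ and $B\times3$&11.2\\
\hline
\end{tabular}
\end{table}

The limit scales as $S^{-1/2}$ and no faster than $B^{1/4}$. It reaches 13 if all backgrounds are multiplied by 27, or if the signal is divided by $4.2$. The exact Poisson entry does not use the asymptotic distribution of $q$. It takes $B=5.8$ and the median count of six events, for which $6.85$ signal events are excluded.

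Two further effects are small. First, we have held the gluon-fusion $hhh$ background fixed, although it depends on $d_4$. Even its complete disappearance at the tested point would move the limit by less than $0.2$. Second, for $M>1$~TeV the coefficient of $c_3d_4$ in~\cite{Chiesa} is about $-7$ times that of $d_4^2$. A shift $c_3=\pm0.05$ therefore displaces the interval by about $0.2$.

\end{document}
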